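\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Loewner-Nirenberg Problem near Conic Singularities]
{The Loewner-Nirenberg Problem near Arbitrary Conic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that maximal solutions of the Loewner-Nirenberg problem approach the solutions in tangent cones at the optimal rate, with no regularity assumption on the cones. The main tool is a stability estimate valid in every open set: the logarithm of the maximal solution depends Lipschitz continuously on bi-Lipschitz deformations of the set. We also obtain the optimal rate in Lipschitz domains bounded by any number of hypersurfaces, with no independence of their normal vectors.
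\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Let $\Omega$ be an open subset of $\R^n$, with $n\ge3$. The Loewner-Nirenberg problem asks for a positive function $u$ such that
\begin{align}
\label{eq-LN}\Delta u&=\frac14n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,\\
\label{eq-bdry}u&=\infty\quad\text{on }\partial\Omega.
\end{align}
The equation says that $u^{\frac4{n-2}}|dx|^2$ has scalar curvature $-n(n-1)$. For a background metric $g$ with scalar curvature $S_g$, it becomes
\begin{equation}\label{eq-Yamabe}
\Delta_gu-\frac{n-2}{4(n-1)}S_gu=\frac14n(n-2)u^{\frac{n+2}{n-2}}.
\end{equation}

In bounded $C^2$-domains, Loewner and Nirenberg \cite{LN} showed that $d^{\frac{n-2}2}u=1+O(d)$, where $d$ is the distance to the boundary. Han and Shen \cite{HS} found the counterpart at a singular boundary point, say the origin. They considered Lipschitz domains bounded near the origin by $k\le n$ hypersurfaces of class $C^{1,1}$ with linearly independent normal vectors. They constructed a local $C^{1,1}$-diffeomorphism $T$ from $\Omega$ to its tangent cone $V$ and proved
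\begin{equation}\label{eq-HS}
\left|\frac{u(x)}{u_V(Tx)}-1\right|\le C|x|,
\end{equation}
where $u_V$ is the solution in $V$. For domains which coincide with a cone near its vertex, expansions were obtained by Jiang \cite{Jiang} for smooth cross sections and by Han, Jiang and Shen \cite{HJS} for Lipschitz cross sections. Shen and Wang \cite{SW} extended \eqref{eq-HS} to the equation \eqref{eq-Yamabe}. The most general form of \eqref{eq-HS} known to us is due to Shen, Wang and Xie \cite[Theorem 1.2]{SWX}. There, $\Omega$ is a Lipschitz domain, $V$ is a cone over a Lipschitz spherical domain, and $T$ is a $C^2$-diffeomorphism with $DT(0)=I$. All of these works rely on the fact that $u$ is comparable to $d^{-\frac{n-2}2}$.

In this paper, we remove all regularity assumptions on the cone, and we require no second derivatives of $T$.

In such generality, \eqref{eq-bdry} does not determine the solution, and we first specify the solutions to be studied. In every open set $\Omega$, the equation \eqref{eq-LN} has a largest nonnegative solution $u_\Omega$, the {\it maximal solution}. We call a solution $u$, defined in $\Omega$ near $0\in\partial\Omega$, {\it maximal at the origin} if $v-u$ is bounded from above near the origin for every nonnegative solution $v$ of the same equation defined in $\Omega$ near the origin. The function $u_\Omega$ always has this property. In a Lipschitz domain, so does every local solution satisfying \eqref{eq-bdry} near the origin. See Lemma \ref{lemma-local-max}.

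Our main theorem reads as follows.

\begin{theorem}\label{thm-main}
Let $g$ be a smooth metric in $B_1\subset\R^n$, $n\ge 3$, written in normal coordinates at the origin. Let $\Omega$ be an open set with $0\in\partial\Omega$, and $V$ be an arbitrary open cone with vertex at the origin. Let $T:B_1\to\R^n$ be a Lipschitz map such that
\begin{equation}\label{eq-T}
T0=0,\qquad x\in\Omega\ \text{ if and only if }\ Tx\in V\quad\text{for $x$ near }0,
\end{equation}
and $|DT(x)-I|\le M|x|^\alpha$ almost everywhere, for some $M>0$ and $\alpha\in(0,1]$. Suppose $u$ is a positive solution of \eqref{eq-Yamabe} in $\Omega\cap B_1$ which is unbounded near the origin and maximal at the origin. Then $u_V>0$ in $V$ and, for all $x\in\Omega$ close to the origin,
\begin{equation}\label{eq-main}
\left|\frac{u(x)}{u_V(Tx)}-1\right|\le C|x|^\alpha,
\end{equation}
where $C$ is a constant independent of $x$.
\end{theorem}

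The case $\alpha=1$ contains the estimate \eqref{eq-HS} of \cite{HS,SW,SWX}. The cross section of $V$ may now have cusps or infinitely many components, and its complement may be a set of higher codimension or a Cantor set. The exponent $\alpha$ is optimal for every cone, and the maximality cannot be replaced by \eqref{eq-bdry}. See Remark \ref{rmk-sharp}. In Theorem \ref{thm-modulus}, we allow an arbitrary modulus in place of $M|x|^\alpha$.

Theorem \ref{thm-main} is derived from a global stability estimate.

\begin{theorem}\label{thm-bilip}
Let $T:\Omega\to\Omega'$ be a bijection between arbitrary open subsets of $\R^n$, such that $T$ and $T^{-1}$ are locally Lipschitz with constant $1+\varepsilon\le2$. Then,
$$|u_\Omega(x)-u_{\Omega'}(Tx)|\le C\varepsilon\,u_\Omega(x)\quad\text{for all }x\in\Omega,$$
where $C$ depends only on $n$.
\end{theorem}

For linear maps between Lipschitz cones, such an estimate appears in \cite{HS}, with a constant depending on the cones. For arbitrary open sets, the closest earlier results are the capacitary estimates of Labutin \cite{Labutin} and of Marcus and V\'eron \cite{MV}. They determine $u_\Omega$ up to a fixed multiplicative constant, which does not suffice to show that a quotient is close to one.

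Our method also removes the conditions on the hypersurfaces in \cite{HS}. If the normal vectors are dependent, in particular if $k>n$, a diffeomorphism to the tangent cone need not exist. In this case, Han and Shen obtained an estimate in the regions $\{d(x)>\delta|x|\}$, with a constant of order $\delta^{-1}$. In Theorem \ref{thm-poly}, we prove an estimate in terms of the distances to the hypersurfaces which holds up to the boundary, with a constant independent of $k$.

Let us outline the proofs. In a general open set, $|D^2u|$ is not controlled by $u^{\frac{n+2}{n-2}}$, so the error caused by a deformation cannot be absorbed pointwise by the nonlinear term. We write the deformed equation in divergence form and differentiate the solution with respect to the coefficients. By duality, we then have to bound $\int|\nabla u||\nabla\phi|$, where $\phi$ solves the linearized equation. To each point we attach the first radius $r$ at which the infimum of $u$ over the ball of radius $r$ reaches a small multiple of $r^{-\frac{n-2}2}$. Below this radius, an iteration over level sets shows that $u$ behaves almost like a superharmonic function. At this radius, the nonlinear term controls the cost of localizing $\phi$. This yields the stability estimate for measurable coefficients. We may therefore change the coefficients on one dyadic annulus at a time. The effect of each change decays toward the vertex with an exponent $\mu_1$ determined by the cone, and $\mu_1>1$ except for the complement of a ray in $\R^3$. For this one cone, a cancellation by symmetry removes a logarithm.

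The sections are arranged as follows. Section \ref{sec-Max} contains the construction of maximal solutions and a maximum principle without boundary conditions. Section \ref{sec-Basic} is devoted to the integral estimate, and Section \ref{sec-Coeff} to the stability estimate and Theorem \ref{thm-bilip}. Solutions in cones are analyzed in Section \ref{sec-Cones}. Theorem \ref{thm-main} is proved in Section \ref{sec-Singular}, and domains bounded by many hypersurfaces are treated in Section \ref{sec-Poly}.

\section{Maximal Solutions}\label{sec-Max}

In this section, we collect the properties of maximal solutions needed later.

In Sections \ref{sec-Max}--\ref{sec-Coeff}, $p>1$ is arbitrary and $a=2/(p-1)$, so that $ap=a+2$. Fix $\Lambda\ge1$. A pair $(A,b)$ of measurable functions on $\R^n$ is {\it admissible} if $A$ is a symmetric matrix, $\Lambda^{-1}I\le A\le\Lambda I$ and $\Lambda^{-1}\le b\le\Lambda$. We write $L=\dv(A\nabla\,\cdot)$ and consider
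\begin{equation}\label{eq-general}
Lu=bu^p.
\end{equation}
Solutions and subsolutions of \eqref{eq-general} are nonnegative, continuous and locally in $H^1$. Differential inequalities are understood weakly. In these three sections, constants depend only on $n,p,\Lambda$ unless stated otherwise. The substitution $u\mapsto R^au(z+R\,\cdot)$ preserves the class of equations. If $T$ is locally bi-Lipschitz and injective, then $u\circ T^{-1}$ solves \eqref{eq-general} with the coefficients
\begin{equation}\label{eq-change}
\frac{DT\,A\,DT^{t}}{|\det DT|}\circ T^{-1},\qquad\frac b{|\det DT|}\circ T^{-1}.
\end{equation}

We use the comparison principle, Kato's inequality, and the De Giorgi-Nash-Moser theory \cite[Chapter 8]{GT}. In particular, if $w\ge0$ and $Lw\le Mr^{-2}w$ in $B_{4r}$, the weak Harnack inequality gives
\begin{equation}\label{eq-Harnack}
r^{-n}\int_{B_{2r}}w\le C(n,\Lambda,M)\inf_{B_r}w.
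\end{equation}
By \cite{LSW}, the Green function of $-L$ in $\R^n$ satisfies
\begin{equation}\label{eq-Green}
C^{-1}|y-z|^{2-n}\le G(y,z)\le C|y-z|^{2-n}.
\end{equation}
Every subsolution of \eqref{eq-general} in $B_r(x)$ obeys the Keller-Osserman bound
\begin{equation}\label{eq-KO}
u(x)\le Cr^{-a}.
\end{equation}
Indeed, let $r=1$ and test with $\eta^mu$, where $\eta$ is a cutoff function and $m=2(p+1)/(p-1)$. Then $\int\eta^mu^{p+1}\le C\int\eta^{m-2}u^2$. H\"older's inequality and the local boundedness of subsolutions give \eqref{eq-KO}.

We recall the standard construction of the maximal solution. Given an open set $\Omega$, take an exhaustion $D_1\Subset D_2\Subset\cdots$ by smooth bounded open sets. Let $u_{m,N}$ solve \eqref{eq-general} in $D_m$ with the boundary value $N$. By \eqref{eq-KO}, $u_{m,N}$ increases as $N\to\infty$ to a solution $u_m$ which is infinite on $\partial D_m$. By comparison, $u_m$ decreases in $m$ and dominates every subsolution defined in $\Omega$. Thus,
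\begin{equation}\label{eq-construction}
u_\Omega^{A,b}=\lim_{m\to\infty}\lim_{N\to\infty}u_{m,N}
\end{equation}
is a solution, and is the largest subsolution in $\Omega$. It decreases when $\Omega$ increases. On each component of $\Omega$, it is either positive or zero. In the rest of this section, $(A,b)$ is fixed and we omit the superscripts.

\begin{lemma}\label{lemma-localize}
If $v$ is a subsolution in $\Omega\cap B_r$, then $v\le u_\Omega+Cr^{-a}$ in $\Omega\cap B_{r/2}$.
\end{lemma}

\begin{proof}
Let $Z$ be a solution in $B_{3r/4}$ which is infinite on the boundary. Since $v^p-Z^p\ge(v-Z)^p$ where $v>Z$, the function $(v-Z)_+$, extended by zero, is a subsolution in $\Omega$. Hence $v\le u_\Omega+Z$, and we apply \eqref{eq-KO} to $Z$.
\end{proof}

The following maximum principle requires no information on $\partial\Omega$. It parallels the familiar characterization of stochastic completeness by bounded subsolutions.

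\begin{lemma}\label{lemma-MP}
Let $u=u_\Omega$ and $\kappa>1$, and let $w\ge0$ be continuous and locally in $H^1$.

$\operatorname{(i)}$ If $Lw\ge\kappa bu^{p-1}w$ and $w\le Mu$ in $\Omega$ for some $M$, then $w=0$.

$\operatorname{(ii)}$ If $Lw\ge\kappa bu^{p-1}w$ and $w\le u$ in $\Omega\cap B_r$, then $w\le Cr^{-a}$ in $\Omega\cap B_{r/2}$.
\end{lemma}

\begin{proof}
For (i), we may assume $M=1$ and $u>0$. Then $\psi=w/u$ takes values in $[0,1]$ and satisfies $\dv(u^2A\nabla\psi)\ge(\kappa-1)bu^{p+1}\psi$. By convexity, for any integer $m\ge1$,
$$\dv(u^2A\nabla\psi^m)\ge m(\kappa-1)bu^{p+1}\psi^m.$$
If $m(\kappa-1)\ge2^p$, we obtain
$$L\big(u(1+\psi^m)\big)\ge bu^p(1+2^p\psi^m)\ge b\big(u(1+\psi^m)\big)^p.$$
Since $u$ is the largest subsolution, $\psi=0$.

For (ii), take $Z$ as in the preceding proof. Where $w>Z$, we have $Z<u$ and so $LZ\le\kappa bu^{p-1}Z$. Hence (i) applies to $(w-Z)_+$, extended by zero, and gives $w\le Z$.
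\end{proof}

\begin{lemma}\label{lemma-across}
Let $u$ be either $u_\Omega$, or a solution in $\Omega\cap B_{4r}$ which is infinite on $\partial\Omega\cap B_{4r}$. Set $w=\min\{u,r^{-a}\}$ in $\Omega$ and $w=r^{-a}$ outside $\Omega$. Then $w$ satisfies \eqref{eq-Harnack}, with $M=\Lambda$.
\end{lemma}

\begin{proof}
In the second case, $w$ is constant near $\partial\Omega\cap B_{4r}$ and $Lw\le\Lambda r^{-2}w$ in $B_{4r}$. The first case follows by applying the second to $u_m$ and letting $m\to\infty$.
\end{proof}

Maximality at the origin is defined for \eqref{eq-general} as in the introduction.

\begin{lemma}\label{lemma-local-max}
Let $0\in\partial\Omega$. Then $u_\Omega$ is maximal at the origin. Assume in addition that $|B_s(y)\setminus\Omega|\ge cs^n$ for some $c>0$, all $y\in\partial\Omega$ near the origin and all small $s$. Then every solution $u$ in $\Omega\cap B_R$ which is infinite on $\partial\Omega\cap B_R$ is maximal at the origin.
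\end{lemma}

\begin{proof}
The first assertion is contained in Lemma \ref{lemma-localize}. For the second, we allow constants to depend on $c$. Set $\bar u=u_{\Omega\cap B_R}$ and $d=\dist(x,\partial\Omega)$. Lemma \ref{lemma-across}, centered at $x$ with $r=d$, gives $u(x)\ge C^{-1}d^{-a}$ near the origin. By \eqref{eq-KO}, $u\le\bar u\le Cu$ there. Since $(1-t^p)/(1-t)\ge\kappa>1$ for $t\in[C^{-1},1)$, the function $w=\bar u-u$ satisfies $Lw\ge\kappa b\bar u^{p-1}w$ near the origin. It is bounded there by Lemma \ref{lemma-MP}(ii). As $\bar u$ is maximal at the origin, so is $u$.
\end{proof}

Finally, we place a local solution between two maximal solutions. Set
$$\Omega_r=\Omega\cap B_r,\qquad\Omega^r=\Omega\cup(\R^n\setminus\overline B_r).$$
By \eqref{eq-KO}, $u_{\Omega^r}\le C|x|^{-a}$ for $|x|\ge2r$. A comparison with $G(\cdot,0)$ improves this to
\begin{equation}\label{eq-far}
u_{\Omega^r}(x)\le Cr^{n-2-a}|x|^{2-n}\quad\text{for }|x|\ge2r.
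\end{equation}

\begin{lemma}\label{lemma-sandwich}
Assume $a<n-2$. Let $u$ be a solution in $\Omega\cap B_R$ which is maximal at the origin, with $u(x)\to\infty$ as $x\to0$. Then $u_{\Omega^r}\le u\le u_{\Omega_r}$ in $\Omega_r$ for all small $r$.
\end{lemma}

\begin{proof}
Only the first inequality needs a proof. Set $\bar u=u_{\Omega\cap B_R}$ and $\kappa=(p+1)/2$. Since $\bar u-u$ is bounded near the origin, there is an $s<R$ such that $u\ge1$ and $pu^{p-1}\ge\kappa\bar u^{p-1}$ in $\Omega\cap B_s$. For small $r$, \eqref{eq-far} shows that $w=(u_{\Omega^r}-u)_+$ vanishes for $s/2\le|x|<s$. Define $w=0$ for $|x|\ge s$. Then $w\le\bar u$ and $Lw\ge\kappa b\bar u^{p-1}w$ in $\Omega\cap B_R$. Lemma \ref{lemma-MP}(i) gives $w=0$.
\end{proof}

\section{Basic Integral Estimates}\label{sec-Basic}

In this section, we prove the inequality on which the paper rests. No domain is involved. We assume that $A$ is smooth, and that $u$ is a Lipschitz function on $\R^n$, bounded between two positive constants, with
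\begin{equation}\label{eq-super}
Lu\le\Lambda u^p\quad\text{in }\R^n.
\end{equation}
The constants still depend only on $n,p,\Lambda$. Set
$$U(z,R)=\inf_{B_R(z)}u,\qquad\Theta(z,R)=U(z,2R)-U(z,8R)+R^2U(z,2R)^p.$$

We need the trace inequality of Adams \cite[Theorem 7.2.2]{AH}. If $q>1$ and a Borel measure $\mathfrak m$ satisfies $\mathfrak m(B_r(y))\le Mr^{(n-2)q}$ for all balls, then, for all Lipschitz functions $\zeta$ with compact support,
\begin{equation}\label{eq-Adams}
\int|\zeta|^{2q}\,d\mathfrak m\le C(n,q,M)\Big(\int|\nabla\zeta|^2\Big)^q.
\end{equation}

We first estimate $\nabla u$ on a set where the infimum of $u$ is small at all small scales.

\begin{lemma}\label{lemma-light}
There are constants $\delta\in(0,1)$ and $C$ with the following property. Let $S\subset B_R(z)$ be a Borel set such that
\begin{equation}\label{eq-light}
U(y,r)\le\delta r^{-a}\quad\text{for all }y\in S\text{ and }0<r\le R.
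\end{equation}
If $Lh=0$ and $|h|\le1$ in the $R/4$-neighborhood of $S$, then
$$\int_S|\nabla u||\nabla h|\le CR^{n-2}\Theta(z,R).$$
\end{lemma}

\begin{proof}
We may assume $z=0$, $R=1$ and $S\ne\emptyset$. Then $U(0,2)\le\delta$. Write $\Theta=\Theta(0,1)$ and
$$v=u-U(0,8)+U(0,2)^p.$$
In $B_8$, we have $v\ge U(0,2)^p>0$ and $u\le v+U(0,2)$. Also, $v\le u+\delta$. Therefore,
\begin{equation}\label{eq-v}
Lv\le C(v+v^p)\ \text{ in }B_8,\qquad\inf_{B_2}v=\Theta,\qquad\inf_{B_r(y)}v\le2\delta r^{-a},
\end{equation}
the last for $y\in S$ and $r\le1$.

Let $\mathfrak m$ be the restriction of $|\nabla h|^2dy$ to $S$. By the Caccioppoli inequality and the H\"older estimate for $h$, there is an $\alpha_0=\alpha_0(n,\Lambda)\in(0,1)$ such that $\mathfrak m(B_r(y))\le Cr^{n-2+2\alpha_0}$ for all $y$ and all $r\le1/32$. By a covering, $\mathfrak m(\R^n)\le C$, so the same bound holds for all $r$. Thus \eqref{eq-Adams} holds with $q=1+2\alpha_0/(n-2)$. We fix $\beta\in(0,1)$ such that
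\begin{equation}\label{eq-beta}
(1-\beta)q>1+\beta.
\end{equation}

Set $t_j=2^j$ for $j\in\mathbb Z$. For $j\ge0$, set $r_j=t_j^{-1/a}$ and $N_j=\{\dist(\cdot,S)<r_j\}\subset B_2$. Note that $t_j^{p-1}=r_j^{-2}$. Take Lipschitz functions $0\le\eta_j\le1$, with $\eta_j=1$ on $N_{j+1}$, $\eta_j=0$ outside $N_j$, and $|\nabla\eta_j|\le C/r_j$. For $j<0$, set $\eta_j=\eta_0$. Define
$$E_j=\frac1{t_j}\int_{\{t_j<v<t_{j+1}\}}\eta_j^2A\nabla v\cdot\nabla v,\qquad
\psi_j=\min\Big\{\frac{(v-t_j)_+}{t_j},1\Big\}.$$
In the first three steps, we prove by an iteration of De Giorgi type that
\begin{equation}\label{eq-Ej}
E_j\le Ct_j^\beta\Theta^{1-\beta}\quad\text{for all }j\in\mathbb Z.
\end{equation}
The constants $C$ in these steps do not depend on $\delta$.

\smallskip
{\it Step 1. Low levels.} The function $w=\min\{v,4\}$ satisfies $Lw\le Cw$ in $B_8$. By \eqref{eq-Harnack}, $\int_{B_2}w\le C\Theta$. Testing with $\eta_0^2w^{-\beta}$, we get
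\begin{equation}\label{eq-low}
\int\eta_0^2w^{-1-\beta}|\nabla w|^2\le C\int_{B_2}w^{1-\beta}\le C\Theta^{1-\beta}.
\end{equation}
This implies \eqref{eq-Ej} for $j\le1$.

\smallskip
{\it Step 2. The measure of level sets.} For $j\ge2$, set $M_j=|N_j\cap\{v>t_{j-1}\}|$. We claim
\begin{equation}\label{eq-Mj}
t_jr_j^{-2}M_j\le C\delta^{2/n}E_{j-2}.
\end{equation}
Consider the balls of radius $r_{j-1}$ centered at the points of a maximal $(r_{j-1}-r_j)$-separated subset of $S$. They cover $N_j$, have bounded overlap, and lie in $N_{j-1}$, where $\eta_{j-2}=1$. Let $B$ be one of them. The function $\min\{v,t_{j-1}\}$ is a supersolution of $L-Cr_{j-1}^{-2}$ in $B_8$. By \eqref{eq-Harnack} and \eqref{eq-v}, its mean value over $B$ is at most $C\delta t_{j-1}$. Hence, for small $\delta$,
$$|B\cap\{v>t_{j-2}\}|\le C\delta|B|\le\frac12|B|.$$
Thus $\psi_{j-2}$ vanishes on half of $B$. It equals one where $v>t_{j-1}$, so the Sobolev-Poincar\'e inequality gives
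$$|B\cap\{v>t_{j-1}\}|\le(C\delta|B|)^{\frac2n}|B\cap\{v>t_{j-1}\}|^{\frac{n-2}n}
\le C\delta^{2/n}r_j^2\int_B|\nabla\psi_{j-2}|^2.$$
Summing over the balls, we obtain \eqref{eq-Mj}.

\smallskip
{\it Step 3. High levels.} For $j\ge2$, we test the first inequality in \eqref{eq-v} with $\eta_j^2(\psi_{j-1}-\psi_j)\ge0$. As a function of $v$, $\psi_{j-1}-\psi_j$ has slope $1/t_{j-1}$ on $(t_{j-1},t_j)$, has slope $-1/t_j$ on $(t_j,t_{j+1})$, and vanishes outside $(t_{j-1},t_{j+1})$. Using $\eta_j\le\eta_{j-1}$, the Cauchy-Schwarz inequality and \eqref{eq-Mj}, we find
\begin{align*}
E_j&\le E_{j-1}+C(E_j+E_{j-1})^{1/2}(t_jr_j^{-2}M_j)^{1/2}+Ct_jr_j^{-2}M_j\\
&\le E_{j-1}+C\delta^{1/n}(E_j+E_{j-1}+E_{j-2}).
\end{align*}
We now fix $\delta$ so small that this implies $E_j\le2^\beta\max\{E_{j-1},E_{j-2}\}$. Then \eqref{eq-Ej} follows by induction.

\smallskip
{\it Step 4. Summation.} Set $\zeta_j=\eta_0(w/t_j)^{(1-\beta)/2}$ for $j\le1$, and $\zeta_j=\eta_j\psi_{j-1}$ for $j\ge2$. Then $\zeta_j\ge1$ on $S\cap\{v>t_j\}$, and
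$$\int|\nabla\zeta_j|^2\le C(\Theta/t_j)^{1-\beta}.$$
For $j\le1$, this follows from \eqref{eq-low}. For $j\ge2$, the integral is at most $Ct_j^{-1}E_{j-1}+Cr_j^{-2}M_j$, and we use \eqref{eq-Ej} and \eqref{eq-Mj}. By \eqref{eq-Adams},
$$\mathfrak m(\{v>t_j\})\le C\min\{1,(\Theta/t_j)^{(1-\beta)q}\}.$$
The Cauchy-Schwarz inequality on each layer now yields
\begin{align*}
\int_S|\nabla u||\nabla h|&\le C\sum_{j\in\mathbb Z}(t_jE_j)^{1/2}\,\mathfrak m(\{v>t_j\})^{1/2}\\
&\le C\Theta\sum_{j\in\mathbb Z}\Big(\frac{t_j}\Theta\Big)^{\frac{1+\beta}2}
\min\Big\{1,\Big(\frac\Theta{t_j}\Big)^{\frac{(1-\beta)q}2}\Big\}.
\end{align*}
By \eqref{eq-beta}, the last sum is bounded independently of $\Theta$.
\end{proof}

We next remove the condition \eqref{eq-light} by a stopping argument.

\begin{theorem}\label{thm-key}
Let $\phi$ be a Lipschitz function with compact support such that $\sigma=L\phi$ is a finite signed measure. Then,
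\begin{equation}\label{eq-key}
\int|\nabla u||\nabla\phi|\le C\int u\,d|\sigma|+C\int u^p|\phi|.
\end{equation}
\end{theorem}

\begin{proof}
With $\delta$ as in Lemma \ref{lemma-light}, define
$$\rho(y)=\inf\{r>0:\,U(y,r)\ge\delta r^{-a}\}.$$
This function is lower semicontinuous and bounded between two positive constants. We have $U(y,r)\le\delta r^{-a}$ for $r\le\rho(y)$, with equality for $r=\rho(y)$.

For each $r\in2^{\mathbb Z}$, choose a maximal $r$-separated subset of $\{10r\le\rho<20r\}$. Enumerate all chosen points as $y_i$, with the corresponding radii $r_i$. We can partition $\R^n$ into Borel sets
$$S_i\subset B_{r_i}(y_i)\cap\{\rho\ge10r_i\}.$$
Set $\mathcal B_i=B_{4r_i}(y_i)$. Then $u\ge\delta(20r_i)^{-a}$ in $\mathcal B_i$, and the balls $\mathcal B_i$ of a given radius have bounded overlap. Summing geometric series, we get, for every $z$,
\begin{equation}\label{eq-packing}
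\sum_{i:\,z\in\mathcal B_i}r_i^{-a}\le Cu(z),\qquad\sum_{i:\,z\in\mathcal B_i}r_i^{-a-2}\le Cu(z)^p.
\end{equation}

Write
$$\phi=h_i-\int_{\mathcal B_i}G(\cdot,z)\,d\sigma(z).$$
Then $Lh_i=0$ in $\mathcal B_i$. By local boundedness and \eqref{eq-Green},
$$\sup_{B_{2r_i}(y_i)}|h_i|\le Cr_i^{-n}\int_{\mathcal B_i}|h_i|
\le Cr_i^{-n}\int_{\mathcal B_i}|\phi|+Cr_i^{2-n}|\sigma|(\mathcal B_i).$$
Since $\Theta(y_i,r_i)\le Cr_i^{-a}$, Lemma \ref{lemma-light} gives
$$\int_{S_i}|\nabla u||\nabla h_i|\le Cr_i^{-a-2}\int_{\mathcal B_i}|\phi|+Cr_i^{-a}|\sigma|(\mathcal B_i).$$
By \eqref{eq-packing}, the sum over $i$ is bounded by the right-hand side of \eqref{eq-key}.

It remains to treat the potentials. If $y\in S_i$ and $z\in\mathcal B_i$, then $|y-z|<5r_i\le\rho(y)/2$. The sets $S_i$ are disjoint, so by Fubini's theorem it suffices to prove, for every $z$,
\begin{equation}\label{eq-potential}
\int_{\{y:\,\rho(y)\ge2|y-z|\}}|\nabla u(y)||\nabla_yG(y,z)|\,dy\le Cu(z).
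\end{equation}
For $R\in2^{\mathbb Z}$, let $S^R$ be the part of the domain of integration where $R/2\le|y-z|<R$. Then $\rho\ge R$ on $S^R$. By \eqref{eq-Green} and Lemma \ref{lemma-light}, the integral over $S^R$ is at most $C\Theta(z,R)$. If $S^R\ne\emptyset$, then $U(z,2R)\le\min\{u(z),R^{-a}\}$. Hence the sum of $\Theta(z,R)$ over such $R$ is at most
$$\sum_{R\in2^{\mathbb Z}}\big(U(z,2R)-U(z,8R)\big)+\sum_{R\in2^{\mathbb Z}}\min\{R^2u(z)^p,R^{-a}\}.$$
The first sum telescopes and is at most $2u(z)$. The second is at most $Cu(z)$, as one sees by splitting it at $R=u(z)^{-1/a}$. This proves \eqref{eq-potential}.
\end{proof}

\section{Solutions for Different Coefficients}\label{sec-Coeff}

In this section, we compare the maximal solutions of two equations in the same open set.

\begin{theorem}\label{thm-stable}
Let $\Omega\subset\R^n$ be any open set, $(A_0,b_0)$ and $(A_1,b_1)$ be admissible, and
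$\varepsilon=\|A_1-A_0\|_{L^\infty}+\|b_1-b_0\|_{L^\infty}$. Then,
$$e^{-C\varepsilon}u_\Omega^{A_0,b_0}\le u_\Omega^{A_1,b_1}\le e^{C\varepsilon}u_\Omega^{A_0,b_0}\quad\text{in }\Omega,$$
where $C$ depends only on $n$, $p$ and $\Lambda$.
\end{theorem}

\begin{proof}
By \eqref{eq-construction}, it suffices to compare the solutions in a smooth bounded open set $D$ with a constant boundary value $N>0$. We may assume that the coefficients are smooth. Indeed, mollification preserves admissibility and does not increase $\varepsilon$, and the corresponding solutions converge in $L^2(D)$ by the energy bound and uniqueness.

For $s\in[0,1]$, let $u=u_s$ be the solution for $(A,b)=(1-s)(A_0,b_0)+s(A_1,b_1)$. Then $u$ is smooth in $\overline D$ and $0<u\le N$. Its outer conormal derivative is nonnegative. Hence its extension by $N$ satisfies \eqref{eq-super}. By the implicit function theorem, $u$ is differentiable in $s$. Its derivative $\dot u$ vanishes on $\partial D$ and satisfies
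$$-L\dot u+pbu^{p-1}\dot u=\dv\big((A_1-A_0)\nabla u\big)-(b_1-b_0)u^p.$$

Take a nonnegative $f\in C_c^\infty(D)$, and let $\phi\ge0$ solve
$$-L\phi+pbu^{p-1}\phi=f\quad\text{in }D,\qquad\phi=0\quad\text{on }\partial D.$$
Multiplying the equation for $\dot u$ by $\phi$, we get
\begin{equation}\label{eq-dual}
\Big|\int_Df\dot u\Big|\le\varepsilon\int_D\big(|\nabla u||\nabla\phi|+u^p\phi\big).
\end{equation}
Extend $\phi$ by zero. Then $L\phi=pbu^{p-1}\phi-f+\nu$ in $\R^n$, where $\nu\ge0$ is the surface measure on $\partial D$ multiplied by the inner conormal derivative of $\phi$. Green's identity for $u$ and $\phi$ reads
$$(p-1)\int_Dbu^p\phi+\int_{\partial D}u\,d\nu=\int_Dfu.$$
Both terms on the left are nonnegative. Therefore,
$$\int u\,d|L\phi|+\int u^p\phi\le C\int_Dfu.$$
By Theorem \ref{thm-key} and \eqref{eq-dual},
$$\Big|\frac d{ds}\int_Dfu_s\Big|\le C\varepsilon\int_Dfu_s.$$
We integrate in $s$. Since $f\ge0$ is arbitrary, $e^{-C\varepsilon}u_0\le u_1\le e^{C\varepsilon}u_0$.
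\end{proof}

From now on, we take
$$p=\frac{n+2}{n-2},\qquad a=\frac{n-2}2,\qquad c_n=\frac14n(n-2).$$
The notation $u_\Omega$ without superscripts refers to the pair $(I,c_n)$, and $\Lambda$ is always large enough for this pair to be admissible.

\begin{proof}[Proof of Theorem \ref{thm-bilip}]
Define $(A,b)$ in $\Omega'$ by applying \eqref{eq-change} to $(I,c_n)$, and set $(A,b)=(I,c_n)$ elsewhere. This pair is admissible with $\Lambda=\Lambda(n)$, and it differs from $(I,c_n)$ by at most $C\varepsilon$. Composition with $T^{-1}$ is an order preserving bijection between the solutions of the two equations. Hence $u_\Omega\circ T^{-1}=u_{\Omega'}^{A,b}$, and Theorem \ref{thm-stable} applies.
\end{proof}

\section{Solutions in Cones}\label{sec-Cones}

In this section, we determine how fast the difference of two solutions decays at the vertex of a cone.

Let $V$ be the cone over an open set $\Sigma\subset\mathbb S^{n-1}$. We call $V$ {\it nondegenerate} if $u_V\not\equiv0$. By maximality and scaling, $u_V=r^{-a}\xi(\theta)$ in polar coordinates. For a nondegenerate cone, Lemma \ref{lemma-across} with radius $2$ shows that
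\begin{equation}\label{eq-lower}
u_V\ge c|x|^{-a}\quad\text{in }V,
\end{equation}
for some $c=c(V)>0$. The same lemma shows that $V$ is nondegenerate if its complement has positive measure. Following \cite{HJS}, we set
$$\lambda_1=\inf\Big\{\int_\Sigma\big(|\nabla_\theta f|^2+pc_n\xi^{p-1}f^2\big):\,f\in C_c^\infty(\Sigma),\ \int_\Sigma f^2=1\Big\},$$
and
$$\mu_1=\sqrt{a^2+\lambda_1},\qquad\gamma=\mu_1-a.$$
By \eqref{eq-lower}, $\lambda_1=\gamma^2+2a\gamma$ and $\gamma$ are positive.

One cone plays a special role. For $n=3$, write $x=(x',x_3)$ and
$$K=\{x'=0,\ x_3\le0\},\qquad V_*=\R^3\setminus K,\qquad u_*=u_{V_*}=r^{-1/2}\xi_*(\theta).$$

\begin{lemma}\label{lemma-ray}
Let $d=\dist(\cdot,K)$. Then,
\begin{equation}\label{eq-ray}
u_*\ge C^{-1}d^{-1/2},\qquad|D^mu_*|\le C_md^{-1/2-m}\quad\text{for }m\ge0.
\end{equation}
Moreover, there is a smooth function $\varphi$ on $\mathbb S^2\setminus\{-e_3\}$ such that
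\begin{equation}\label{eq-varphi}
0<\varphi\le C\xi_*,\qquad-\Delta_\theta\varphi+\frac{15}4\xi_*^4\varphi=\frac34\varphi.
\end{equation}
\end{lemma}

\begin{proof}
The function $3^{-1/4}|x'|^{-1/2}$ solves \eqref{eq-LN} off the $x_3$-axis. By Lemma \ref{lemma-localize}, $u_*\ge3^{-1/4}d^{-1/2}-C$ near $-e_3$. With \eqref{eq-lower} and homogeneity, this gives the lower bound. The upper bounds follow from \eqref{eq-KO} and interior estimates.

Since $V_*+te_3\subset V_*$ for $t>0$, we have $-\partial_3u_*\ge0$. This function solves the linearized equation and is positive on the positive $x_3$-axis, hence everywhere. Writing it as $r^{-3/2}\varphi(\theta)$, we get the equation in \eqref{eq-varphi}. The bound $\varphi\le C\xi_*$ near $-e_3$ follows from \eqref{eq-ray} and Euler's identity $x_3\partial_3u_*=-\frac12u_*-x'\cdot\nabla_{x'}u_*$.
\end{proof}

For Lipschitz spherical domains, the next result is due to Shen and Wang \cite{SW}.

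\begin{lemma}\label{lemma-mu}
Every nondegenerate cone satisfies $\mu_1\ge1$. The inequality is strict unless $n=3$ and $V$ is a rotation of $V_*$.
\end{lemma}

\begin{proof}
For $n\ge4$, we have $\mu_1>a\ge1$. Let $n=3$. By \eqref{eq-far}, the cone $\R^3\setminus\{0\}$ is degenerate. Hence, after a rotation, $V\subset V_*$ and $\xi\ge\xi_*$. Multiplying the equation in \eqref{eq-varphi} by $f^2/\varphi$, we get, for $f\in C_c^\infty(\Sigma)$ with $\int f^2=1$,
\begin{equation}\label{eq-gap}
\int_\Sigma\Big(|\nabla_\theta f|^2+\frac{15}4\xi^4f^2\Big)\ge\frac34+\frac{15}4\int_\Sigma(\xi^4-\xi_*^4)f^2.
\end{equation}
Thus $\lambda_1\ge3/4$ and $\mu_1\ge1$.

If $V\ne V_*$, each component of $V$ has a boundary point in $V_*$. This point lies on a ray disjoint from $V$, so $u_V$ is infinite there by Lemma \ref{lemma-ray}. The strong maximum principle gives $\xi>\xi_*$ in $\Sigma$. A minimizing sequence for $\lambda_1$ has a subsequence converging in $L^2(\mathbb S^2)$ and almost everywhere. Fatou's lemma in \eqref{eq-gap} then gives $\lambda_1>3/4$.
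\end{proof}

We now prove the decay estimate. It is only required that the domain be contained in the cone.

\begin{lemma}\label{lemma-decay}
Let $V$ be nondegenerate and $v_i=u_{D_i}^{A_i,b_i}$, for $i=1,2$. Assume that $(A_i,b_i)=(I,c_n)$ in $B_R$ and that $D_1\cap B_R=D_2\cap B_R=D\subset V$. Then,
$$|v_1-v_2|\le CR^{-\mu_1}|x|^\gamma\quad\text{in }D\cap B_{R/2},$$
where $C$ depends only on $n$ and $V$. If $|v_1-v_2|\le\varepsilon v_1$ in $D$, the same estimate holds with $C\varepsilon$ in place of $C$.
\end{lemma}

\begin{proof}
We may assume $R=1$ and $\varepsilon>0$. Set $w=|v_1-v_2|$ for the first assertion and $w=|v_1-v_2|/\varepsilon$ for the second. Set $\kappa=(p+1)/2$ and $Q=pc_nu_V^{p-1}$.

\smallskip
{\it Step 1. Differential inequalities.} By Kato's inequality,
$$\Delta w\ge pc_n\min\{v_1,v_2\}^{p-1}w\quad\text{in }D.$$
By Lemma \ref{lemma-localize}, $|v_1-v_2|\le C$ and $v_i\ge u_V-C$ in $D\cap B_{1/2}$. We claim that $w\le M$ in $D\cap B_{1/2}$, with $M=M(n)$. This is clear except in the second case with $\varepsilon$ so small that $p(1-\varepsilon)^{p-1}\ge\kappa$, and then it follows from Lemma \ref{lemma-MP}(ii).

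By \eqref{eq-lower}, there are constants $C_0$ and $r_0<1/2$, with $C_0r_0^a\le1/2$, such that in $D'=D\cap B_{r_0}$,
\begin{equation}\label{eq-w}
w\le v_1,\qquad\Delta w\ge\kappa c_nv_1^{p-1}w,\qquad\Delta w\ge(1-C_0|x|^a)Qw.
\end{equation}

\smallskip
{\it Step 2. Approximation.} Take a smooth function $\chi\ge0$ with $\chi=0$ in $B_{r_0/2}$, $\chi=M$ outside $B_{3r_0/4}$, and $|\Delta\chi|\le C_1$. Let $D'_m\Subset D'$ be a smooth exhaustion. Solve $-\Delta\tau_m=C_1$ in $D_m'$ with zero boundary values, and extend $\tau_m$ by zero. Then $\tau_m$ increases to a bounded solution $\tau$ of $-\Delta\tau=C_1$ in $D'$. By \eqref{eq-w}, Lemma \ref{lemma-MP}(i) applies to $(w-\chi-\tau)_+$, extended by zero to $D_1$. Hence $w\le\tau$ in $D\cap B_{r_0/2}$.

The function $\tau-\tau_m$ is nonnegative and superharmonic in $D'$. Therefore, in $D\cap B_{r_0/2}$, the functions
$$w_m=(w-\tau+\tau_m)_+\le\min\{w,\tau_m\}$$
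satisfy the last inequality in \eqref{eq-w}, vanish outside $D_m'\Subset V$, and converge to $w$. We extend them by zero to locally Lipschitz subharmonic functions in $B_{r_0/2}$. It suffices to prove $w_m\le C|x|^\gamma$ near the origin, uniformly in $m$.

\smallskip
{\it Step 3. Decay.} We use a weighted energy as in Alt, Caffarelli and Friedman \cite{ACF}. For $r<r_0/2$, set
$$J(r)=\int_{B_r}\frac{|\nabla w_m|^2+Qw_m^2}{|x|^{n-2}},\qquad
H(r)=\int_{\mathbb S^{n-1}}\big(rw_m\partial_rw_m+aw_m^2\big)(r\theta)\,d\theta.$$
Testing the inequality for $w_m$ with $|x|^{2-n}w_m$ in $B_r$, we get $(1-C_0r^a)J(r)\le H(r)$ for almost every $r$. Since $w_m\le M$, the integral of $H(r)/r$ over $(r_0/8,r_0/4)$ is at most $CM^2$. Hence $J(r_0/8)\le C$. By the definition of $\lambda_1=\gamma^2+2a\gamma$,
$$rJ'(r)\ge\int_{\mathbb S^{n-1}}\big((r\partial_rw_m)^2+\lambda_1w_m^2\big)\,d\theta\ge2\gamma H(r)\ge2\gamma(1-C_0r^a)J(r).$$
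An integration gives $J(r)\le Cr^{2\gamma}$ for $r\le r_0/8$. Since $w_m$ is subharmonic,
$$\sup_{B_{r/2}}w_m^2\le C\int_{B_r}|x|^{-n}w_m^2\le C\lambda_1^{-1}J(r)\le Cr^{2\gamma}.$$
We let $m\to\infty$ and use $w\le M$ away from the origin.
\end{proof}

\section{Solutions near Conic Points}\label{sec-Singular}

In this section, we combine the stability and the decay estimates. For a nondegenerate cone $V$ and a bounded nondecreasing function $\omega\ge0$ on $(0,\infty)$, set
$$\widehat\omega(r)=r^{\mu_1}\Big(1+\int_r^1\frac{\omega(t)}{t^{1+\mu_1}}\,dt\Big).$$

\begin{lemma}\label{lemma-telescope}
Let $V$ be nondegenerate, $R\in(0,1]$, and $D\subset V$ and $D'$ be open sets with $D'\cap B_R=D\cap B_R$. Let $(A,b)$ be admissible, with $|A-I|+|b-c_n|\le\omega(|x|)$ in $B_R$. Then,
$$\big|u_{D'}^{A,b}-u_D\big|\le C\widehat\omega(|x|)u_D\quad\text{in }D\cap B_{R/2},$$
where $C$ depends only on $n$, $\Lambda$, $V$ and $R$.
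\end{lemma}

\begin{proof}
Set $R_j=2^{-j}R$ and $\omega_j=\min\{\omega(R_j),2\Lambda\}$. Let $v_j$ be the maximal solution in $D'$ for the coefficients equal to $(I,c_n)$ in $B_{R_j}$ and to $(A,b)$ elsewhere. By Theorem \ref{thm-stable},
$$|v_j-v_{j+1}|+\big|v_j-u_{D'}^{A,b}\big|\le C\omega_jv_j,\qquad v_j\le Cv_0.$$
Fix $x\in D$ with $R_{m+2}\le|x|<R_{m+1}$, for some $m\ge0$. Lemma \ref{lemma-decay}, applied in $B_R$ and in $B_{R_{j+1}}$, gives
$$|v_0-u_D|(x)\le C|x|^\gamma,\qquad|v_j-v_{j+1}|(x)\le C\omega_jR_j^{-\mu_1}|x|^\gamma\quad\text{for }j<m.$$
Since $u_D\ge u_V$, \eqref{eq-lower} implies $|x|^\gamma\le C|x|^{\mu_1}u_D(x)$. In particular, $v_m(x)\le Cv_0(x)\le Cu_D(x)$. Adding these estimates, we obtain
$$\big|u_{D'}^{A,b}-u_D\big|(x)\le C|x|^{\mu_1}\Big(1+\sum_{j=1}^m\omega_jR_j^{-\mu_1}\Big)u_D(x)\le C\widehat\omega(|x|)u_D(x).\qedhere$$
\end{proof}

We now derive the estimate for a general modulus.

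\begin{theorem}\label{thm-modulus}
Let $g$, $\Omega$, $V$ and $u$ be as in Theorem \ref{thm-main}. Let $T$ be a Lipschitz map satisfying \eqref{eq-T} and $|DT(x)-I|\le\omega(|x|)$ almost everywhere, with $\omega(0+)=0$. If $g$ is not Euclidean, assume also $\omega(t)\ge t^2$ for $t\le1$. Then $V$ is nondegenerate and, for all $x\in\Omega$ close to the origin,
$$\left|\frac{u(x)}{u_V(Tx)}-1\right|\le C\widehat\omega(|x|).$$
\end{theorem}

\begin{proof}
Near the origin, there is a solution $h=1+O(|x|^2)$ of $\Delta_gh=\frac{n-2}{4(n-1)}S_gh$. To see this, rescale a small ball to the unit ball and solve with the boundary values $1,x_1,\dots,x_n$. As the radius tends to zero, the solutions converge to these functions in $C^1$. So a linear combination has the required value and gradient at the origin. For the Euclidean metric, we take $h=1$. Then $u/h$ solves \eqref{eq-general} with the coefficients
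$$h^2\sqrt{\det g}\,g^{-1}=I+O(|x|^2),\qquad c_nh^{p+1}\sqrt{\det g}=c_n+O(|x|^2).$$

Near the origin, $T$ is bi-Lipschitz and $|x|/2\le|Tx|\le2|x|$. By \eqref{eq-change}, $v=(u/h)\circ T^{-1}$ solves \eqref{eq-general} in $V$ near the origin, with
$$|A(y)-I|+|b(y)-c_n|\le C\omega(2|y|).$$
We set $(A,b)=(I,c_n)$ outside a small ball. The function $v$ is unbounded and maximal at the origin.

If $u_V\equiv0$, then $u_V^{A,b}\equiv0$ by Theorem \ref{thm-stable}, and $v$ is bounded near the origin by Lemma \ref{lemma-localize}. Hence $V$ is nondegenerate. Moreover, $v\ge u_V^{A,b}-C\ge C^{-1}u_V-C$ near the origin, so $v(y)\to\infty$ as $y\to0$. By Lemma \ref{lemma-sandwich}, for some small $r$,
$$u_{V^r}^{A,b}\le v\le u_{V_r}^{A,b}\quad\text{in }V\cap B_r.$$
We apply Lemma \ref{lemma-telescope} to both bounds, with $D=V$ and the modulus $C\omega(2t)$, at the point $y=Tx$. This gives $|v(Tx)/u_V(Tx)-1|\le C\widehat\omega(|x|)$. Finally, $|h-1|\le C\omega(|x|)\le C\widehat\omega(|x|)$.
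\end{proof}

The substitution $u/h$ also shows that the second part of Lemma \ref{lemma-local-max} holds for \eqref{eq-Yamabe}, as asserted in the introduction. We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We apply Theorem \ref{thm-modulus} with $\omega(t)=(M+1)\min\{t,1\}^\alpha$. If $\alpha<\mu_1$, then $\widehat\omega(r)\le Cr^\alpha$ and we are done. By Lemma \ref{lemma-mu}, only the case $n=3$, $\alpha=1$, $V=V_*$ remains. We write $r=|y|$, $d=\dist(y,K)$ and
$$\mathcal L=\Delta-\frac{15}4u_*^4.$$
All estimates below take place in a small ball centered at the origin.

\smallskip
{\it Step 1. A symmetric choice of coordinates.} The complement of $\Omega$ is the curve $t\mapsto T^{-1}(te_3)$, $t\le0$, whose derivative is $e_3+O(|t|)$. It is therefore a graph $\{(f(t),t):t\le0\}$, where $f$ is a Lipschitz function with values in $\R^2$, $f(0)=0$ and $|f'(t)|\le C|t|$. Extend $f$ by zero to $t>0$. Take $\chi\in C_c^\infty(-1,1)$ with integral one, and set
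$$X(y)=\int f(y_3+|y'|t)\chi(t)\,dt,\qquad\Phi(y)=y+(X(y),0).$$
Then $X=(X^1,X^2)$ is Lipschitz, is even in $y_1$ and in $y_2$, and vanishes for $y_3\ge|y'|$. For $y_3\le|y'|$, $d$ is comparable to $|y'|$. Hence $X$ is smooth in $V_*$, with
$$|D^mX|\le C_mrd^{1-m}\quad\text{for }m\ge1.$$
The map $\Phi$ is bi-Lipschitz and takes $K$ to the graph of $f$, so it takes $V_*$ to $\Omega$. Set $v=u\circ\Phi$ and $w=v-u_*$. The case $\alpha=3/4$, already proved, applies to $\Phi^{-1}$ and gives $|w|\le Cr^{3/4}u_*$.

Since $g=I+O(|x|^2)$, the chain rule shows that
$$\Delta v-Pv+P'v=\frac34v^5,\qquad P=\sum_{i=1}^2\big(2\nabla X^i\cdot\nabla\partial_i+(\Delta X^i)\partial_i\big).$$
Here, $P'=\sum_{|\beta|\le2}q_\beta\partial^\beta$ collects the terms of higher order in $X$ and the terms due to $g$. It satisfies $|q_\beta|+d|\nabla q_\beta|\le Cr^2d^{|\beta|-2}$. By \eqref{eq-ray} and scaled interior Schauder estimates in $B_{d/2}(y)$, first for $v$ and then for $w$, we have $d^m|D^mw|\le Cr^{3/4}u_*$ for $m\le2$. Therefore,
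\begin{equation}\label{eq-Lw}
\mathcal Lw=Pu_*+O(r^{3/2}u_*^5),\qquad|Pu_*|\le Cru_*^5.
\end{equation}

Decompose $w=w_0+w_1+w_2$, where $w_1$ is odd in $y_1$, $w_2$ is even in $y_1$ and odd in $y_2$, and $w_0$ is even in both. Since $u_*$ and $X$ are even in both variables, the $i$-th summand of $Pu_*$ is odd in $y_i$. Thus \eqref{eq-Lw} implies
\begin{equation}\label{eq-parts}
|\mathcal Lw_0|\le Cr^{3/2}u_*^5,\qquad|\mathcal Lw_i|\le Cru_*^5\quad\text{for }i=1,2.
\end{equation}

\smallskip
{\it Step 2. Barriers.} For $0\le s\le3/2$, the homogeneity of $u_*$ gives
$$\mathcal L(r^su_*)=r^{s-5/2}(s^2\xi_*-3\xi_*^5)\le-r^su_*^5+Cr^{s-5/2}\mathbf 1_{\{\xi_*\le2\}}.$$
By \eqref{eq-varphi}, $\mathcal L(r^{1/2}\varphi)=0$ and $\mathcal L(r\varphi)=\frac54r^{-1}\varphi$. The function $\varphi$ has a positive lower bound on the compact set $\{\xi_*\le2\}$. Also, $\mathcal L(y_i^{1/2})\le-\frac14r^{-3/2}$ for $y_i>0$. Hence, for a large constant $N$, the functions
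$$W_0=r^{3/2}u_*+N(r^{1/2}-r)\varphi,\qquad W_i=ru_*+Ny_i^{1/2}\quad(i=1,2)$$
satisfy $\mathcal LW_0\le-r^{3/2}u_*^5$ in $V_*$ and $\mathcal LW_i\le-ru_*^5$ in $\{y_i>0\}$. For $r\le1$, each of them lies between $r^{3/2}u_*$ and $Cru_*$.

Fix a small $r_0$. For a large constant $C'$, consider $(\pm w_i-C'W_i)_+$, in $V_*\cap B_{r_0}$ for $i=0$ and in $\{y_i>0\}\cap B_{r_0}$ for $i=1,2$. These functions vanish near $\partial B_{r_0}$. For $i=1,2$, they also vanish near each point of $V_*\cap\{y_i=0\}$. By \eqref{eq-parts}, their extensions by zero are subsolutions of $\mathcal L$ in $V_*$, bounded by $Cu_*$. They vanish by Lemma \ref{lemma-MP}(i). By symmetry, we conclude
\begin{equation}\label{eq-Phi}
|u\circ\Phi-u_*|\le Cru_*.
\end{equation}

\smallskip
{\it Step 3. Return to $T$.} The map $\Psi=T\circ\Phi$ preserves $K$, and $\Psi-\operatorname{id}$ has Lipschitz constant at most $Cs$ in $B_s$. Hence,
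$$|\Psi y-y|\le Cr^2,\qquad|d(\Psi y)-d(y)|\le Crd(y).$$
We claim that $|u_*(\Psi y)-u_*(y)|\le Cru_*(y)$. If $d\ge r/2$, this follows directly from \eqref{eq-ray}. In the region $d\le3r/4$, we can write $u_*=r^{-1/2}F(d/r)$, with $|sF'(s)|\le CF(s)$ by \eqref{eq-ray}. This gives the claim for $d<r/2$. Together with \eqref{eq-Phi}, it proves \eqref{eq-main} at $x=\Phi y$.
\end{proof}

\begin{remark}\label{rmk-sharp}
Let $g$ be Euclidean and $V$ be any nondegenerate cone.

(i) For $\Omega=V$, $u=u_V$ and $Tx=(1+|x|^\alpha)x$, the quotient in \eqref{eq-main} equals $(1+|x|^\alpha)^a$. So the exponent in Theorem \ref{thm-main} cannot be raised.

(ii) The exponent $\mu_1$ in Theorem \ref{thm-modulus} cannot be raised, even for $T=\operatorname{id}$. For Lipschitz cross sections, see \cite{HJS}. In general, let $f\ge0$ be a first eigenfunction for $\lambda_1$. It is bounded, since its extension by zero satisfies $-\Delta_\theta f\le\lambda_1f$. By \eqref{eq-far} and \eqref{eq-lower}, $u=u_{V^s}\le u_V/2$ near $V\cap\partial B_1$ if $s$ is small. For small $\varepsilon$, the function $(u-u_V+\varepsilon r^\gamma f)_+$ vanishes near $\partial B_1$. By convexity, it is a subsolution of $\Delta-pc_nu_V^{p-1}$ in $V\cap B_1$. Lemma \ref{lemma-MP}(i) gives $1-u/u_V\ge\varepsilon r^{\mu_1}f/\xi$ there.

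(iii) Let $V$ be the complement of the $x_3$-axis in $\R^3$. The positive solution of $-\Delta u+\frac34u^5=\delta_0$ in the unit disk of the $x'$-plane, with zero boundary values, solves \eqref{eq-LN} in $V\cap B_1$ and is infinite on the axis. It grows only logarithmically, while $u_V\ge3^{-1/4}|x'|^{-1/2}$. So \eqref{eq-bdry} alone does not imply \eqref{eq-main}.
\end{remark}

\section{Solutions in Domains Bounded by Many Hypersurfaces}\label{sec-Poly}

In this section, we return to \eqref{eq-LN} in Lipschitz domains bounded by $k$ hypersurfaces through the origin, where $k$ is arbitrary and the normal vectors may be dependent.

Let $\alpha\in(0,1]$ and $c_0\in(0,1)$. Let $d_1,\dots,d_k\in C^{1,\alpha}(B_1)$ satisfy
\begin{equation}\label{eq-di}
d_i(0)=0,\qquad\nu_i=\nabla d_i(0)\in\mathbb S^{n-1},\qquad\nu_i\cdot e_n\ge c_0,\qquad[\nabla d_i]_{C^\alpha}\le M.
\end{equation}
For $C^{1,1}$-hypersurfaces, one may take the signed distances, after a dilation. For a nonempty family $\mathcal J$ of nonempty subsets of $\{1,\dots,k\}$, we assume
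\begin{equation}\label{eq-pattern}
\Omega\cap B_1=\bigcup_{J\in\mathcal J}\bigcap_{i\in J}\{d_i>0\}.
\end{equation}
This is the description by monotone sign patterns used in \cite{HS}. Near the origin, $\Omega$ is the region above a Lipschitz graph. For $t\in\R^k$, consider the polyhedral domain
$$P_t=\bigcup_{J\in\mathcal J}\bigcap_{i\in J}\{y\in\R^n:\,t_i+\nu_i\cdot y>0\},$$
and set $F(t)=u_{P_t}(0)$ whenever $0\in P_t$. The tangent cone of $\Omega$ is $P_0$. If the $\nu_i$ are linearly independent, every $P_t$ is a translate of $P_0$. Then $F$ is the solution in the tangent cone, expressed through the signed distances to the faces as in \cite{HS}. In general, $P_t$ need not be a cone.

\begin{example}
The domain $\{x_3>\max\{|x_1|,x_2^2\}\}\subset\R^3$ is of the form \eqref{eq-pattern} with $k=3$. The edges of its boundary are two parabolas tangent at the origin. Its tangent cone $\{x_3>|x_1|\}$ has a single edge. So no $C^1$-diffeomorphism near the origin maps the domain onto its tangent cone.
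\end{example}

\begin{theorem}\label{thm-poly}
Assume \eqref{eq-di} and \eqref{eq-pattern}. Suppose $u$ is a positive solution of \eqref{eq-LN} in $\Omega\cap B_1$ which is infinite on $\partial\Omega\cap B_1$. Then, for all $x\in\Omega\cap B_{r_0}$,
$$\left|\frac{u(x)}{F(d_1(x),\dots,d_k(x))}-1\right|\le C|x|^\alpha,$$
where $r_0$ and $C$ are positive constants depending only on $n$, $\alpha$, $M$ and $c_0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma-local-max} and \ref{lemma-sandwich}, we have $u_{\Omega^r}\le u\le u_{\Omega_r}$ in $\Omega_r$ for a small $r<1/4$. Their proofs show that $r$ can be chosen in terms of $n,\alpha,M,c_0$. We also require $2c_0^{-1}M(3r)^\alpha\le1/2$.

Fix $x\in\Omega$ such that $\varepsilon=|x|$ is small compared with $c_0r$. Set
$$l_i(y)=d_i(x)+\nu_i\cdot(y-x),\qquad D=\bigcup_{J\in\mathcal J}\bigcap_{i\in J}\{l_i>0\}.$$
Then $x\in D$ and $u_D(x)=F(d_1(x),\dots,d_k(x))$. With $\beta(s)=(\varepsilon+s)^\alpha s$, we have $|d_i(y)-l_i(y)|\le M\beta(|y-x|)$ in $B_{2r}(x)$. Define
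$$\Psi_\pm(y)=y\pm c_0^{-1}M\beta\big(\min\{|y-x|,2r\}\big)e_n.$$
These maps fix $x$ and satisfy
$$|D\Psi_\pm(y)-I|\le\min\Big\{\frac12,\,C(\varepsilon+|y-x|)^\alpha\Big\}.$$
In particular, they are bi-Lipschitz homeomorphisms of $\R^n$. By \eqref{eq-di}, $l_i\circ\Psi_-\le d_i\le l_i\circ\Psi_+$ in $\overline B_r$ for every $i$. Hence,
$$\Omega_-:=\Psi_-^{-1}(D)\cap B_r\subset\Omega_r,\qquad
\Omega_+:=\Psi_+^{-1}(D)\cup(\R^n\setminus\overline B_r)\supset\Omega^r,$$
and
\begin{equation}\label{eq-poly-sandwich}
u_{\Omega_+}(x)\le u(x)\le u_{\Omega_-}(x).
\end{equation}

Set $z=x-2c_0^{-1}\varepsilon e_n$ and $V=\{y:\,y_n>-\sqrt{1-c_0^2}\,|y|\}$. Since $|d_i(x)|\le2\varepsilon$, we have $l_i(z)\le0$. Also, $\nu_i\cdot y\le0$ for $y\notin V$. Therefore $D\subset z+V$. The cone $V$ is nondegenerate, and $\mu_1>1$ by Lemma \ref{lemma-mu}.

The sets $\Psi_\pm(\Omega_\pm)$ coincide with $D$ in $\Psi_\pm(B_r)$, which contains $B_{r/8}(z)$. By \eqref{eq-change}, $u_{\Omega_\pm}\circ\Psi_\pm^{-1}$ is the maximal solution in $\Psi_\pm(\Omega_\pm)$ for an admissible pair with
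$$|A(y)-I|+|b(y)-c_n|\le C(\varepsilon+|y-z|)^\alpha.$$
We apply Lemma \ref{lemma-telescope} with vertex $z$, with $R=r/8$, and with $\omega(t)=C(\varepsilon+t)^\alpha$ for $t\le1$. Since $|x-z|=2c_0^{-1}\varepsilon$ and $\alpha<\mu_1$, we have $\widehat\omega(|x-z|)\le C\varepsilon^\alpha$. Thus,
$$|u_{\Omega_\pm}(x)-u_D(x)|\le C\varepsilon^\alpha u_D(x).$$
With \eqref{eq-poly-sandwich}, this proves the theorem.
\end{proof}

\end{document}
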